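\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\renewcommand\P{\mathbb{P}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\F{\mathbb{F}}
\newcommand\Kbar{\overline{K}}
\newcommand\Qbar{\overline{\mathbb{Q}}}

\title[Diagonal quartic surfaces over general fields]{Density of rational points on diagonal quartic surfaces over general fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be any field of characteristic zero, and let $V$ be a smooth surface $ax^4+by^4+cz^4+dw^4=0$ over $K$ for which $abcd$ is a square. We show that a single $K$-point outside the $48$ lines and the coordinate planes forces $V(K)$ to be Zariski dense. Logan, McKinnon and van Luijk proved this for $K=\Q$. In our generality the coordinate planes have to be excluded, while the lines need not be if $-1$ or $-2$ is a square in $K$. We also prove an analogue in odd characteristic.
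\end{abstract}

\maketitle

\section{Introduction}

For nonzero elements $a,b,c,d$ of a field $K$, write $V_{a,b,c,d}$ for the surface $ax^4+by^4+cz^4+dw^4=0$ in $\P^3$. In characteristic zero it contains $48$ lines, whose union is the locus where two of the four terms add up to zero. Our main result is the following.

\begin{theorem}\label{main}
Let $K$ be a field of characteristic zero, and let $V=V_{a,b,c,d}$, where $abcd$ is a square in $K^*$. Suppose that some point of $V(K)$ lies on no coordinate plane and on none of the $48$ lines. Then $V(K)$ is Zariski dense in $V$. For every embedding $K\to\R$, it is also dense in $V(\R)$ in the real analytic topology.
\end{theorem}

Over many fields the condition on the lines can be removed.

\begin{theorem}\label{second}
Let $K$ be a field of characteristic zero in which $-1$ or $-2$ is a square, and let $V=V_{a,b,c,d}$, where $abcd$ is a square in $K^*$. Then $V(K)$ is Zariski dense if and only if it contains a point with four nonzero coordinates.
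\end{theorem}

Both theorems become false if points on the coordinate planes are admitted (Proposition \ref{sharp}). Theorem \ref{charp} is a version of Theorem \ref{main} in odd characteristic.

The case $K=\Q$ of Theorem \ref{main} is the main theorem of Adam Logan, David McKinnon and Ronald van Luijk \cite{LMvL}. They interpret a construction of Richmond \cite{richmond} in terms of two elliptic fibrations, bound the torsion on the fibres by Mazur's theorem, and finish with a computer calculation. Over a general number field they obtain a weaker statement \cite[Theorem 4.1]{LMvL}: more curves are excluded, and in place of one point they need a number of points that depends on $K$ through the theorems of Merel and Faltings.

Peter Swinnerton-Dyer \cite{SD} and van Luijk \cite{vL} extended the method to other surfaces with two elliptic fibrations. Van Luijk shows that over a number field one point is enough, provided that it avoids a closed set which is built from Merel's bound and depends on the degree of the field. Julian Demeio \cite{demeio} deduced the Hilbert property over $\Q$ from \cite{LMvL}. For surfaces with two elliptic fibrations with sections, Pietro Corvaja, Jacob Tsimerman and Umberto Zannier \cite{CTZ} proved finiteness theorems for the points with finite orbit under translations, without determining those points.

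Over general fields there are two difficulties. The first is that torsion is unbounded. We replace Mazur's theorem by a $2$-adic restriction on torsion points. This idea is due to Michael Stoll \cite{stoll}, who used it for the Legendre family; Niki Myrto Mavraki \cite{mavraki} gave it a dynamical form. The second difficulty is that Richmond's construction can really fail. For example, it produces only finitely many points from $(1:1:1:1)$ on $x^4+y^4+z^4=3w^4$ over $\Q(\sqrt{-3})$. We therefore have to locate all such failures and find points on the corresponding surfaces in other ways.

We do not settle whether the lines and the coordinate planes can be admitted when $K=\Q$, as suggested in \cite{LMvL}. Admitting the lines would imply van Luijk's conjecture \cite{vL} that every rational number is a ratio of two differences of fourth powers. The counterexample of Proposition \ref{sharp} is defined over a function field, so it does not bear on this question.

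In Section \ref{curves} we attach to a point of $V$ a point $u\in\P^2$, in such a way that $u$ and $u^{-1}$ describe its position on the two fibres. In Section \ref{finite} we show that if $V(K)$ is not dense, then the associated orders all lie in $\{3,4,6,8\}$. Section \ref{special} constructs further curves on the surfaces where these orders occur. The two theorems are proved in Section \ref{proof}, and Section \ref{odd} treats odd characteristic.

\section{The two elliptic curves through a point}\label{curves}

In this section $K$ is any field of characteristic different from $2$. Indices are read modulo $3$, and $\{j,k,l\}=\{1,2,3\}$.

\begin{define}
A \emph{triple} is a point $v=(v_1:v_2:v_3)\in\P^2(\Kbar)$ whose entries are nonzero and distinct. We write $v^{-1}=(v_1^{-1}:v_2^{-1}:v_3^{-1})$. Let $E_v$ be the elliptic curve
$$
Y^2=(1+v_1s)(1+v_2s)(1+v_3s)=1+\sigma_1s+\sigma_2s^2+\sigma_3s^3,
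$$
with the point $S_v=(0,1)$ and the points $T_j=(-1/v_j,0)$ of order $2$. The \emph{order} $o(v)\in\{3,4,\ldots,\infty\}$ is the order of $S_v$.
\end{define}

Conversely, a point $S$ with $2S\ne0$ on an elliptic curve has a triple, whose entries are $1/(s(S)-s(T_j))$. This triple determines the curve and the point up to isomorphism over $\Kbar$. The triple $v'$ of a point of $E_v$ with abscissa $s$ is given by
\begin{equation}\label{shift}
1/v_j'=1/v_j+s.
\end{equation}

\begin{lemma}\label{formulas}
Let $v$ be a triple, $S=S_v$, and $m=\sigma_1^2/4-\sigma_2$.
\begin{itemize}
\item[(a)] We have $s(2S)=m/\sigma_3$ and $s(2S)+1/v_j=(\sigma_1-2v_j)^2/(4\sigma_3)$. Thus $2S=T_j$ if and only if $v_j=v_k+v_l$. If $o(v)\neq4$, then the triple of $2S$ has entries $(\sigma_1-2v_j)^{-2}$.
\item[(b)] We have $o(v)=3$ if and only if $m=0$. Otherwise $s(3S)=(4\sigma_3+2\sigma_1m)/m^2$.
\item[(c)] If $3S=T_j$, then $(v_k-v_l)^2+2v_j(v_k+v_l)=3v_j^2$.
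\item[(d)] Put $r=v^{-1}$. The inverse of the triple of $T_j-S$ has entries $(r_j-r_k)(r_j-r_l)$, $(r_k-r_j)r_l$ and $(r_l-r_j)r_k$ in positions $j$, $k$ and $l$.
\end{itemize}
\end{lemma}
\begin{proof}
The tangent at $S$ is $Y=1+\sigma_1s/2$, which gives (a). The chord through $S$ and $2S$ has slope $-\sigma_1/2-2\sigma_3/m$, which gives (b). From (b) we get $m^2(1+v_js(3S))=(m+\sigma_1v_j-2v_j^2)^2$, and (c) follows. Part (d) follows from \eqref{shift} and the usual formula $s(T_j-S)+r_j=(r_j-r_k)(r_j-r_l)/r_j$.
\end{proof}

From now on $V=V_{a,b,c,d}$, and $N\in K^*$ satisfies $N^2=abcd$. Let $U\subset V$ be the open set where none of the terms $ax^4,by^4,cz^4,dw^4$ vanishes and no two of them add up to zero. Outside the coordinate planes we put
$$
A_1=\frac{Nx^2w^2}{bc\,y^2z^2},\qquad A_2=\frac{Ny^2w^2}{ac\,x^2z^2},\qquad A_3=\frac{Nz^2w^2}{ab\,x^2y^2}.
$$
Then
\begin{equation}\label{terms}
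(ax^4:by^4:cz^4:dw^4)=(A_1:A_2:A_3:A_1A_2A_3),
\end{equation}
so $A_1+A_2+A_3+A_1A_2A_3=0$, or equivalently $\prod(1+A_j)=\prod(1-A_j)$. It follows that a point with nonzero coordinates lies in $U$ exactly when no $A_j$ equals $\pm1$.

\begin{define}
For $P\in U(K)$, let $(t_1:t_2:t_3)\in\P^2(K)$ be the point with $t_{j+1}/t_{j+2}=(1+A_j)/(1-A_j)$, so that
\begin{equation}\label{At}
A_j=\frac{t_{j+1}-t_{j+2}}{t_{j+1}+t_{j+2}}.
\end{equation}
Let $u=u(P)$ be the triple $(t_1^2:t_2^2:t_3^2)$. We call $o(u)$ and $o(u^{-1})$ the \emph{orders of} $P$.
\end{define}

The map $P\mapsto u(P)$ has finite fibres. Replacing $N$ by $-N$ negates the $A_j$ and replaces $u$ by $u^{-1}$. The next proposition is an explicit form of the construction in \cite[Section 2]{LMvL}.

\begin{prop}\label{fibre}
Let $P\in U(K)$ and $u=u(P)$. There is a smooth curve $C_P\subset V$ through $P$, of genus $1$ and degree $4$ and defined over $K$, with the following properties.
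\begin{itemize}
\item[(a)] The elliptic curve $(C_P,P)$ has all its $2$-torsion defined over $K$, and it has a $K$-point of order $o(u)$.
\item[(b)] For $P'\in(C_P\cap U)(\Kbar)$ we have $C_{P'}=C_P$. The triples $u(P')$ of these points are exactly the triples of the points of $E_u$.
\item[(c)] If $o(u)\ne3$, then $C_P(K)$ contains a point $P_3$ with nonzero coordinates for which the following holds. If $3S_u=T_j$, then $A_{j+1}(P_3)=-1$ and $A_{j+2}(P_3)=1$. If $o(u)\neq6$, then $P_3\in U(K)$ and $u(P_3)$ is the triple of $3S_u$.
\end{itemize}
\end{prop}
\begin{proof}
Write $P=(x_0:y_0:z_0:1)$ and put $v_j=1/t_k+1/t_l$. Then $v$ is a triple, and
\begin{equation}\label{Av}
A_j=(v_{j+1}-v_{j+2})/v_j.
\end{equation}
As $v_k+v_l-v_j=2/t_j$, Lemma \ref{formulas}(a) shows that $u$ is the triple of $2S_v$. Let $C_P$ be the closure of the curve
$$
x^2=x_0^2(1+v_1s),\qquad y^2=y_0^2(1+v_2s),\qquad z^2=z_0^2(1+v_3s),\qquad w=1.
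$$
It lies on $V$ by \eqref{terms}, because $\sum A_jv_j=\sum A_jv_j^2=0$. The map to $E_v$ given by $Y=xyz/(x_0y_0z_0)$ is the standard $2$-covering attached to $S_v$; see \cite[X.1]{silverman}. Hence $(C_P,P)$ is isomorphic to $E_v$ over $K$, which proves (a), and the image of $C_P(K)$ is $S_v+2E_v(K)$.

Let $P'$ be a point of $C_P$ with image $R\in E_v$. Its coordinates are nonzero exactly when $2R\neq0$. In that case
$$
A_j(P')=A_j(P)\,\frac{1+v_js}{(1+v_ks)(1+v_ls)},
$$
so \eqref{Av} holds at $P'$ with $v$ replaced by the triple $v'$ of $R$, which has entries $v_j/(1+v_js)$. If $2R=T_j$, then $v'_j=v'_k+v'_l$, so $A_{j+1}(P')=-1$ and $A_{j+2}(P')=1$. If $4R\ne0$, then no $A_j(P')$ is $\pm1$. Then $P'$ lies in $U$, the triple $v'$ defines the same curve $C_P$, and $u(P')$ is the triple of $2R$. This proves (b), and taking $R=3S_v$ proves (c).
\end{proof}

Let $C'_P$ be the curve obtained in the same way from $-N$. It has the same properties with respect to $u^{-1}$. It differs from $C_P$, because the vectors $(1/t_k+1/t_l)_j$ and $(t_k+t_l)_j$ are not proportional. Thus $C_P$ and $C_P'$ are the inverse images, under squaring of the coordinates, of the two lines through a point of the quadric $ax^2+by^2+cz^2+dw^2=0$.

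\begin{lemma}\label{classes}
Let $P\in U(K)$ and $u=u(P)$.
\begin{itemize}
\item[(a)] The classes of the $A_j$ in $K^*/K^{*2}$ do not depend on $P$. If $2S_u$ or $3S_u$ equals $T_j$, then $-A_{j+1}$ and $A_{j+2}$ are squares. If the same condition holds for $u^{-1}$, then $A_{j+1}$ and $-A_{j+2}$ are squares.
\item[(b)] Scaling the coordinates identifies $V$ over $K$ with $V_{A_1,A_2,A_3,A_1A_2A_3}$. Permuting the $t_j$ in \eqref{At}, or changing their signs, only permutes these four coefficients, up to a common factor.
\end{itemize}
\end{lemma}
\begin{proof}
Each function $A_j$ is a constant times a square. If $3S_u=T_j$, evaluate it at $P_3$. If, say, $2S_u=T_3$, then $t_3^2=t_1^2+t_2^2$, so $A_1=-t_1^2/(t_2+t_3)^2$ and $A_2=t_2^2/(t_1+t_3)^2$. For $u^{-1}$, replace $N$ by $-N$. This proves (a).

The first claim of (b) is \eqref{terms}. A transposition of the $t_j$ transposes two of the $A_j$ and negates all three. Negating $t_j$ inverts $A_k$ and $A_l$. The second claim follows.
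\end{proof}

\section{Points with finite orders}\label{finite}

In this section and the next, $K$ is finitely generated over $\Q$. An \emph{$\ell$-adic valuation} is a valuation $\nu$ of $\Kbar$ induced by an embedding $\Kbar\to\Qbar_\ell$, normalized by $\nu(\ell)=1$. Every valuation of $\Qbar$ above $\ell$ extends to one. For this section we fix a $2$-adic valuation $\nu$. The following lemma is a variant of the results of \cite{stoll, mavraki}.

\begin{lemma}\label{twoadic}
Let $v$ be a triple.
\begin{itemize}
\item[(a)] Every nonzero torsion point of $E_v$ satisfies $\nu(s)\ge\min_j\nu(1/v_j)$.
\item[(b)] If $o(v)$ is finite, then $\nu(v_1+v_2+v_3)\ge1+\min_j\nu(v_j)$. In particular, this minimum is attained at least twice.
\end{itemize}
\end{lemma}
\begin{proof}
If a point violates (a), then the three numbers $s+1/v_j$ agree with $s$ up to terms of larger valuation. Lemma \ref{formulas}(a), applied to the triple \eqref{shift}, then shows that doubling lowers $\nu(s)$ by $2$. Repeating this, we see that the point has infinite order.

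For (b), assume $0=\nu(v_1)\le\nu(v_2)\le\nu(v_3)$. By (a) we have $\nu(s(2S_v)+1/v_1)\ge-\nu(v_3)$. By Lemma \ref{formulas}(a) this says that $2\nu(\sigma_1-2v_1)\ge2+\nu(v_2)$, so $\nu(\sigma_1)\ge1$.
\end{proof}

\begin{cor}\label{units}
Suppose that $o(u)$ and $o(u^{-1})$ are finite, and scale $u$ so that $\sigma_3=1$. Then $\sigma_1/2$ and $\sigma_2/2$ are integral, and the $u_j$ are units with distinct reductions.
\end{cor}
\begin{proof}
By Lemma \ref{twoadic}(b), both the minimum and the maximum of the $\nu(u_j)$ are attained twice, so the $u_j$ are units. The same lemma bounds $\sigma_1=\sum u_j$ and $\sigma_2=\sum u_j^{-1}$. Hence the $u_j$ reduce to the three cube roots of unity.
\end{proof}

For an integer $B$, let $Z_B$ be the closed subset of $U$ where at least one of the two orders is at most $B$.

\begin{lemma}\label{notcontained}
No curve $C_P\cap U$ or $C'_P\cap U$ is contained in $Z_B$.
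\end{lemma}
\begin{proof}
By symmetry it is enough to treat $C_P$. By Proposition \ref{fibre}(b), the order $o(u(P'))$ is unbounded for $P'\in C_P\cap U$, and $u(P')^{-1}$ runs through the triples $(1/u_j+s)_j$. For $\nu(s)$ sufficiently negative such a triple has infinite order, by Lemma \ref{twoadic}(b). As $C_P$ is irreducible, the claim follows.
\end{proof}

\begin{prop}\label{infinite}
If some $P\in U(K)$ has an infinite order, then $V(K)$ is Zariski dense.
\end{prop}
\begin{proof}
We may assume that $C_P(K)$ is infinite. Suppose that $V(K)$ lies in a curve $\Gamma$, cut out on $V$ by a form of degree $e$. By Lemma \ref{notcontained} there is a $P'\in(C_P\cap U)(K)$ that lies outside $Z_{4e}$ and on no component of $\Gamma$ other than $C_P$. The curve $C'_{P'}$ has degree $4$ and more than $4e$ rational points, so it lies in $\Gamma$. It must then equal $C_P=C_{P'}$, which is false.
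\end{proof}

\begin{cor}\label{criterion}
If the four terms $ax^4,by^4,cz^4,dw^4$ do not all have the same valuation at some point of $U(K)$, then $V(K)$ is Zariski dense.
\end{cor}
\begin{proof}
If both orders of the point were finite, then the $A_j$ would be units by Corollary \ref{units} and \eqref{At}. This contradicts \eqref{terms}.
\end{proof}

The next proposition takes the place of Mazur's theorem. The point is that Corollary \ref{units} has to hold at $P_3$ as well as at $P$.

\begin{prop}\label{orders}
Suppose that $V(K)$ is not Zariski dense. Let $P\in U(K)$, and let $u$ be $u(P)$ or $u(P)^{-1}$, scaled so that its entries are units. Then $o(u)\in\{3,4,6,8\}$. The valuation of $u_1+u_2+u_3$ is $1$ if $o(u)=4$, it is $5/4$ if $o(u)=8$, and it is at least $3/2$ otherwise. If $o(u)=8$, then $\nu(s(3S_u))=1$.
\end{prop}
\begin{proof}
By symmetry we may take $u=u(P)$. All points of $U(K)$ have finite orders by Proposition \ref{infinite}. By Corollary \ref{units} we may therefore write $E_u$ as
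$$
Y^2=f(s)=s^3+2qs^2+2ps+1,
$$
with $p$ and $q$ integral and $u_1+u_2+u_3=2p$. We claim that
\begin{equation}\label{half}
\nu(s)\ge1/2\quad\text{for every torsion point of $E_u$ of order greater than $2$.}
\end{equation}
Indeed, $s$ is integral by Lemma \ref{twoadic}(a), and at most one of the numbers $s+1/u_j$ is not a unit. Apply Lemma \ref{twoadic}(b) to the triple of the point, whose entries are the inverses of these numbers. It shows that all three are units and that $\nu(f'(s)/f(s))\ge1$. Since $f'(s)=3s^2+4qs+2p$, the claim follows.

Write $S=S_u$ and $m=p^2-2q$, so that $2S=(m,-1-pm)$. If $o(u)=4$, then $pm=-1$ and $p$ is a unit. If $o(u)=3$, then $m=0$ and $\nu(p)\ge1/2$. In all other cases $\nu(m)\ge1/2$ by \eqref{half}, so
$$
s_3:=s(3S)=4(1+pm)/m^2
$$
has valuation $2-2\nu(m)$. If $o(u)=6$, then $s_3$ is a unit, so $\nu(m)=1$ and $\nu(p)\ge1/2$.

Now suppose $o(u)\notin\{3,4,6\}$. Then $P_3\in U(K)$, and $u(P_3)^{-1}$ has entries $s_3+1/u_j$, which are units by \eqref{half}. This triple has finite order, so $\nu(3s_3+2q)\ge1$ by Lemma \ref{twoadic}(b). Hence $\nu(m)\le1/2$. We conclude that $\nu(m)=1/2$, $\nu(p)=1/4$ and $\nu(s_3)=1$. It follows that $\nu(f'(m))=1$, so that
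$$
s(4S)=\frac{f'(m)^2}{4f(m)}-2q-2m
$$
is a unit. By \eqref{half} the point $4S$ has order $2$, and so $o(u)=8$.
\end{proof}

\begin{cor}\label{infinitelymany}
If $U(K)$ is infinite, then $V(K)$ is Zariski dense.
\end{cor}
\begin{proof}
Otherwise, by Proposition \ref{orders}, there is a curve in $U$ on which both orders are at most $8$. Some ratio $u_j/u_k$ is nonconstant on this curve, so it takes a value that is not a unit. This contradicts Corollary \ref{units}.
\end{proof}

\section{Further curves on special surfaces}\label{special}

When the orders are small, the curves $C_P$ and $C'_P$ may have only finitely many rational points. Here we give three other constructions. The first two concern the surface
$$
W_h\colon\quad x^4-y^4=h(z^4-w^4),\qquad h\in K^*,
$$
and use the identity $2(x^4-y^4)=(x-y)(x+y)\big((x-y)^2+(x+y)^2\big)$. Note that $V$ is isomorphic to some $W_h$, by permuting and scaling the coordinates, as soon as it has a $K$-point outside $U$ with nonzero coordinates.

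\begin{prop}\label{rational}
If $-1$ or $-2$ is a square in $K$, then $W_h(K)$ is Zariski dense.
\end{prop}
\begin{proof}
Let $\tau$ be a parameter and put $H=h\tau^4$. If $i^2=-1$, then
$$
x-y=2H+1,\quad x+y=i(H-1),\quad z-w=\tau(H+2),\quad z+w=i\tau(H-1)
$$
is a curve on $W_h$. This is Fermat's construction of two right triangles whose areas have a given ratio \cite[Chapter IV]{dickson}.

For $-2$, put $F(t)=(t-3)(2t+7)$ and $G(t)=(t+3)(t^2-2t-7)$. Then
$$
G^2-8F^2=(t^2+2t-7)(t^4-50t^2+441),
$$
so $FG(G^2-8F^2)$ is $2t+7$ times an even polynomial. Define $t$ by $(7+2t)/(7-2t)=H$. Then
$$
x-y=2\sqrt{-2}\,F(t),\quad x+y=G(t),\quad z-w=2\sqrt{-2}\,\tau F(-t),\quad z+w=\tau G(-t)
$$
is a curve on $W_h$.

In both cases $x\pm y$ are independent functions of $\tau^4$, and $z\pm w$ are $\tau$ times two such functions. So the curve spans $\P^3$ and has infinitely many points in $U(K)$. Now apply Corollary \ref{infinitelymany}.
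\end{proof}

Next we use the plane cubics residual to a line, a classical source of points; compare \cite{HT}.

\begin{prop}\label{cubic}
Let $(x_0:y_0:z_0:w_0)$ be a point of $U(K)$ on $W_h$. Suppose that, for some $3$-adic valuation $\nu$, the ratios $x_0/y_0$ and $z_0/w_0$ are units whose reductions are not fourth roots of unity. Then $W_h(K)$ is Zariski dense.
\end{prop}
\begin{proof}
Put $\alpha=-2x_0y_0/(x_0^2+y_0^2)$ and $\beta=-2z_0w_0/(z_0^2+w_0^2)$. These are units. We have $\alpha\ne\pm\beta$, since otherwise $x_0/y_0=\pm(z_0/w_0)^{\pm1}$ and the point would not lie in $U$. Consider the plane
$$
x-y=(x_0-y_0)\eta,\quad x+y=(x_0+y_0)\xi,\quad z-w=(z_0-w_0)\eta,\quad z+w=z_0+w_0.
$$
It meets $W_h$ in the line $\eta=0$ and the cubic
$$
\xi\big((1+\alpha)\eta^2+(1-\alpha)\xi^2\big)=(1+\beta)\eta^2+1-\beta.
$$
Substituting $\xi=(1+(1+\beta)s)/(1+(1+\alpha)s)$ and $\eta=Y/(1+(1+\alpha)s)$ turns the cubic into $Y^2=1+6s+\sigma_2s^2+\sigma_3s^3$, where
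$$
\sigma_2=3(3+\alpha+\beta-\alpha\beta),\qquad
\sigma_3=4+3(\alpha+\beta)+(\alpha-\beta)^2-\alpha\beta(\alpha+\beta).
$$
Our point becomes $S=(0,1)$, and in the notation of Lemma \ref{formulas} we have $m=3(\alpha\beta-\alpha-\beta)$.

By changing the signs of $y_0$ and $w_0$ we can change those of $\alpha$ and $\beta$ independently. We have $m=0$, that is, $1/\alpha+1/\beta=1$, for at most one of the four choices. We claim that $\sigma_3$ is a unit for at least two of them. If not, then it fails to be a unit for two opposite choices, which we may take to be $\pm(\alpha,\beta)$. In the residue field this gives $\beta=-\alpha$ and $\alpha^2=-1$. But then $\sigma_3$ reduces to $1\pm2\alpha\ne0$ for the two other choices, a contradiction.

We may therefore assume that $\sigma_3$ is a unit and $m\neq0$. The cubic is then smooth, because $(\beta-\alpha)\sigma_3=(1-\alpha)(1+\beta)^3-(1-\beta)(1+\alpha)^3$ is nonzero and $\alpha,\beta\ne\pm1$. Lemma \ref{formulas}(b) gives $\nu(s(3S))\le-2$. On an integral Weierstrass model, the abscissa of a nonzero torsion point has $3$-adic valuation at least $-1$ by \cite[Theorem VII.3.4]{silverman}. Hence $S$ has infinite order, and Corollary \ref{infinitelymany} applies.
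\end{proof}

Call a point $P\in U(K)$ \emph{symmetric} if its triple satisfies $u_j^2=u_ku_l$ for some $j$. This condition is the same for $u$ and $u^{-1}$.

\begin{prop}\label{symmetric}
Suppose that $U(K)$ contains a symmetric point, and also a point one of whose orders is $4$. Then $V(K)$ is Zariski dense.
\end{prop}
\begin{proof}
Let $P$ be the symmetric point, say with $u_2^2=u_1u_3$. By Proposition \ref{infinite} we may assume that its orders are finite. Put $\tau=t_1/t_2$. Then $A_3=(\tau-1)/(\tau+1)$ and $A_1=A_3^{\pm1}$. By Lemma \ref{classes}(a), two of the $A_j$ are squares up to sign, so $A_3$ is a square up to sign. After replacing $\tau$ by $1/\tau$ if necessary, we have $(\tau-1)/(\tau+1)=\eta^2$ with $\eta\in K$. Put $\kappa=\tau^2$. By Corollary \ref{units}, both $\kappa$ and $1-\kappa$ are $2$-adic units.

By \eqref{terms}, two of the four terms at $P$ are equal and the other two have ratio $\eta^4$. So we may take $V$ to be
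$$
(1+\eta^4)(x^4+y^4)=2(z^4+w^4),
$$
with $P=(1:1:1:\eta)$. Since $z^4+w^4=(z^2-w^2)^2+2(zw)^2$, this surface contains the curve $C$ through $P$ given by
$$
z^2-w^2=\eta(x^2-y^2)+(1-\eta^2)xy,\qquad 2zw=2\eta xy-(1-\eta^2)(x^2-y^2).
$$
Let $i\in\Kbar$ be a square root of $-1$. Put $s=(x^2-y^2)/(2xy)$ and $\gamma=\eta(\tau+1)$, so that $\gamma^2=\kappa-1$. On $C$, the squares of $x-iy$, $x+iy$, $z+iw$ and $z-iw$ are nonzero constant multiples of $xy(1+e_ns)$ for $n=0,1,2,3$, where
$$
e_0=i,\qquad e_1=-i,\qquad e_2=-\frac{\gamma+i(\kappa+1)}{\kappa},\qquad e_3=-\frac{\gamma-i(\kappa+1)}{\kappa}.
$$
The $e_n$ are distinct because $\kappa\ne0,-1,-5/4$. Hence $C$ is a smooth curve of genus $1$, and over $\Kbar$ it covers the curve $Y^2=\prod(1+e_ns)$. In the coordinate $s/(1+e_0s)$ the latter curve is $E_v$, with $v_j=e_j-e_0$. The covering sends $P$ to $\pm S_v$ and the plane section $x=iy$ to the origin. If $D$ is a plane section defined over $K$, then the class of $4(P)-D$ therefore maps to $\pm4S_v$.

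For the triple $v$, the numbers $\sigma_1-2v_j$ are $-2\gamma/\kappa$, $2i/\kappa$ and $-2i(2\kappa+1)/\kappa$. So the triple of $2S_v$ is
$$
\big((1-\kappa)^{-1}:1:(2\kappa+1)^{-2}\big).
$$
Its entries and their sum are $2$-adic units, so it has infinite order by Lemma \ref{twoadic}(b). Thus $C(K)$ is infinite, and Corollary \ref{infinitelymany} applies.
\end{proof}

\section{Proof of the main theorem}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may replace $K$ by a finitely generated subfield over which $V$, $N$ and the given point are defined. Suppose that $V(K)$ is not Zariski dense. By Proposition \ref{orders}, the orders of all points of $U(K)$ lie in $\{3,4,6,8\}$. We rule out the possibilities in four steps. In each step $P\in U(K)$ and $u=u(P)$, and we are free to interchange $u$ and $u^{-1}$ by negating $N$. Valuations are $2$-adic unless stated otherwise.

\emph{Step 1: the two orders are not both $4$.} Otherwise we have, say, $u_3=u_1+u_2$, and $1/u_j=1/u_k+1/u_l$ for some $j$. For $j=3$ this gives $u_3^2=u_1u_2$. For $j=1$ it gives $u_2^2=u_1u_3$, and $j=2$ is similar. So $P$ is symmetric, contrary to Proposition \ref{symmetric}.

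\emph{Step 2: no order is $8$.} Suppose $o(u)=8$, so that $o(u(P_3))=8$ as well. The sums of the entries of $u^{-1}$ and of $u(P_3)^{-1}$ differ by $3s(3S_u)$, which has valuation $1$. By Proposition \ref{orders}, one of these two triples has order $4$. After replacing $P$ by $P_3$ if necessary, we may assume that $o(u^{-1})=4$.

Up to the order of the entries, we then have $u^{-1}=(1-r:r:1)$ and $u=(r:1-r:n)$, where $r$ and $1-r$ are units and $n=r(1-r)$. Proposition \ref{orders} gives
\begin{equation}\label{fivefourths}
\nu(1+n)=5/4.
\end{equation}
We have $3S_u=T_j-S_u$ for some $j$, so Lemma \ref{formulas}(d) computes $u(P_3)^{-1}$. If $j=3$, we obtain $(-r^2:-(1-r)^2:r(1-r))$. Then $P_3$ is symmetric, contrary to Proposition \ref{symmetric}.

By symmetry it remains to treat $j=1$, where we obtain $(r(2r-1):2r-1:r^2)$. These entries are units, and their sum $4r+2-3(1+n)$ has valuation $1$. So this triple has order $4$, and one entry is the sum of the other two. This means that one of
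$$
r^2+r-1,\qquad r^2-3r+1,\qquad 3r^2-3r+1
$$
vanishes. Accordingly $1+n$ equals $2r$, $2(1-r)$ or $4/3$. Each of these contradicts \eqref{fivefourths}.

\emph{Step 3: no order is $6$.} Suppose, say, that $3S_u=T_1$. By Proposition \ref{fibre}(c) and \eqref{terms}, both $-b/c$ and $-a/d$ are fourth powers, so $V$ is a surface $W_h$. By Proposition \ref{rational}, $-1$ is not a square in $K$. If $2S_{u^{-1}}$ or $3S_{u^{-1}}$ equals $T_j$, then Lemma \ref{classes}(a) therefore shows that $j\ne1$.

If $o(u^{-1})=6$, it follows that $-a/b$ or $-a/c$ is a fourth power as well, so $V$ is isomorphic to $W_1$. Euler's identity $59^4+158^4=133^4+134^4$ then contradicts Corollary \ref{criterion}.

So $o(u^{-1})$ is $3$ or $4$. Write $u^{-1}=(1:r_2:r_3)$. Lemma \ref{formulas}(c) becomes
\begin{equation}\label{six}
(r_2-r_3)^2+2r_2r_3(r_2+r_3)=3r_2^2r_3^2.
\end{equation}
If $o(u^{-1})=3$, then $r_2+r_3=1-2\rho$ and $r_2r_3=\rho^2$ for some $\rho$. If $o(u^{-1})=4$, then $\{r_2,r_3\}=\{\rho,1+\rho\}$ for some $\rho$. In the two cases \eqref{six} reads
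$$
3\rho^4+4\rho^3-2\rho^2+4\rho-1=0\qquad\text{and}\qquad 3\rho^4+2\rho^3-3\rho^2-2\rho-1=0.
$$
Each polynomial has no rational root and reduces modulo $3$ to an irreducible cubic, so each is irreducible over $\Q$. Hence there is a $3$-adic valuation for which $\rho$ reduces to a generator of the field $\F_{27}$.

For this valuation $1$, $r_2$ and $r_3$ are units with distinct reductions. This is clear in the second case. In the first it follows from $(r_2-r_3)^2=1-4\rho$ and $(1-r_2)(1-r_3)=\rho(\rho+2)$. By \eqref{At}, all $A_j$ and $1\pm A_j$ are then units. The relation $A_2+A_3=-A_1(1+A_2A_3)$ shows that $A_2+A_3$ and $1+A_2A_3$ are units too, since otherwise $A_2^2$ would reduce to $1$. In the coordinates of $W_h$, the point $P$ has $(x_0/y_0)^4=-A_2/A_3$ and $(z_0/w_0)^4=-A_2A_3$. So Proposition \ref{cubic} applies and gives a contradiction.

\emph{Step 4: the remaining cases.} We may now assume that $o(u)=3$ and $o(u^{-1})\in\{3,4\}$. The first condition says that $t_1\pm t_2\pm t_3=0$. The second says that $t_1^{-1}\pm t_2^{-1}\pm t_3^{-1}=0$ or that $t_j^{-2}=t_k^{-2}+t_l^{-2}$ for some $j$. By Lemma \ref{classes}(b) we may change signs and renumber, so that $(t_1:t_2:t_3)=(-1:\theta:\theta')$ with $\theta+\theta'=1$, and so that $\theta^{-1}+\theta'^{-1}=\pm1$ or $\theta^{-2}+\theta'^{-2}=1$. Put $n=\theta\theta'$ and $\delta=\theta-\theta'$. Then $n=\pm1$ or $n^2=1-2n$, and
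$$
A_1=\delta,\qquad A_2=-(1+\theta')/\theta,\qquad A_3=(1+\theta)/\theta',\qquad\delta^2=1-4n.
$$
This leaves three surfaces. We give a point over $\Q(\theta)\subset K$ on each.

If $n=1$, then $A_1=A_2=A_3=\delta$ and $\delta^2=-3$, so $V$ is $x^4+y^4+z^4=3w^4$. It contains the point
$$
\Big(\frac{943+1321\delta}{2}:\frac{943-1321\delta}{2}:727:328\delta\Big).
$$
Indeed, $x^2+y^2=-2172937$ and $xy=1531093$, and both sides equal $312506560512$.

If $n=-1$, then $\delta^2=5$, $A_2=\theta'^3$ and $A_3=-\theta^3$. So $V$ is $\delta(x^4+w^4)=\theta^3z^4-\theta'^3y^4$. It contains the point
$$
(2\delta:3\theta'-1:3\theta-1:\delta),
$$
where $yz=-11$ and both sides equal $425\delta$.

If $n^2=1-2n$, then $A_2=\theta'^2/\theta^4$ and $A_3=-\theta^2/\theta'^4$. After scaling, $V$ is $\delta(x^4-n^2w^4)=\theta^2z^4-\theta'^2y^4$. It contains the point
$$
(1-n:n+\theta':n+\theta:n).
$$
Indeed, $x^2=2n^2$, $yz=1$, $\theta z^2+\theta'y^2=n^3$ and $\theta z^2-\theta'y^2=\delta(2-n)$, and both sides equal $\delta n^3(2-n)$.

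At each of these three points, three of the four terms are $2$-adic units, and the fourth is nonzero and has positive valuation. So the point lies in $U(K)$ and contradicts Corollary \ref{criterion}. This proves that $V(K)$ is Zariski dense.

\emph{The real topology.} Let $K\subset\R$. As in \cite{LMvL}, we travel along fibres. The torsion points of elliptic curves over $K$ have order bounded by some $B$. This follows from Merel's theorem \cite{merel} by specialization, since a variety with function field $K$ has a dense set of closed points of bounded degree. Let $\Lambda$ be the closure in $V(\R)$ of the nonempty set $U(K)\setminus Z_B$.

For $P$ in this set, the group $C_P(K)$ is infinite and contains all the $2$-torsion, so it is dense in $C_P(\R)$. By Lemma \ref{notcontained} we get $C_P(\R)\subset\Lambda$, and likewise $C'_P(\R)\subset\Lambda$.

Since $abcd>0$ and $V(\R)\ne\emptyset$, we may identify $V$ over $\R$ with $W_1$. The curves $C_P$ and $C_P'$ are then fibres of
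$$
f=\frac{x^2+y^2}{z^2+w^2}\qquad\text{and}\qquad g=\frac{x^2-y^2}{z^2+w^2}.
$$
The fibres of $f$ and $g$ above real numbers other than $0,\pm1$ are smooth, and near them the fibrations of $V(\R)$ are locally trivial. Passing to the limit, we see that $\Lambda$ contains the real locus of every smooth fibre that it meets.

The image of $(f,g)$ on $V(\R)$ is the region $f>0$, $|g|\le\min(f,1/f)$. So any two nonempty real fibres of $f$ both meet the fibre $g=\epsilon$ for small $\epsilon>0$. Hence $\Lambda$ contains all smooth real fibres of $f$, and $\Lambda=V(\R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
The condition is clearly necessary. Conversely, take a point with nonzero coordinates; we may again assume that $K$ is finitely generated. If the point lies in $U$, apply Theorem \ref{main}. Otherwise $V$ is a surface $W_h$, and Proposition \ref{rational} applies.
\end{proof}

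We now show that the coordinate planes must be excluded in both theorems.

\begin{prop}\label{sharp}
Let $k$ be a field of characteristic zero, and let $K=k(a,b,t)$ be a rational function field. Put $c=-a-b$ and $d=abct^2$. Then $abcd$ is a square and $V_{a,b,c,d}(K)$ contains $(1:1:1:0)$, but every point of $V_{a,b,c,d}(K)$ has $w=0$.
\end{prop}
\begin{proof}
We may assume that $k$ is algebraically closed. Put $F=k(a^{1/4},b^{1/4},c^{1/4})$ and $L=F(t^{1/2})$, so that $L/K$ has Galois group $\mu_4^3\times\mu_2$. A $K$-point with $w\ne0$ gives a point
$$
Q=\big(a^{1/4}x:b^{1/4}y:c^{1/4}z:(abc)^{1/4}t^{1/2}w\big)\in V_{1,1,1,1}(L)
$$
that is not defined over $F$. We can view $Q$ as a nonconstant map $\P^1_F\to V_{1,1,1,1}$. Rational curves on a K3 surface in characteristic zero do not move, so its image comes from a rational curve $\Gamma$ over $k$, and $Q$ is a generic point of $\Gamma$.

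The Galois conjugates of $Q$ also lie on $\Gamma$. So $\Gamma$ is stable under the group of diagonal automorphisms $(\zeta_1,\zeta_2,\zeta_3,\pm\zeta_1\zeta_2\zeta_3)$ of $\P^3$ with $\zeta_j\in\mu_4$. This group is abelian of order $32$ and exponent $4$. It acts faithfully on $\Gamma$, because the fixed points of its nontrivial elements lie in the coordinate planes, which cut out curves of genus $3$. But a finite abelian subgroup of $\mathrm{PGL}_2(k)$ is cyclic or has order $4$.
\end{proof}

\section{Fields of odd characteristic}\label{odd}

In positive characteristic some further hypothesis is needed, since $K$ could be finite. It is enough to ask that the point not be constant. We keep the definition of $U$ from Section \ref{curves}.

\begin{theorem}\label{charp}
Let $K$ be a field of odd characteristic, and let $V=V_{a,b,c,d}$, where $abcd$ is a square in $K^*$. Suppose that $(ax^4:by^4:cz^4:dw^4)$ is not algebraic over the prime field at some point of $U(K)$. Then $V(K)$ is Zariski dense.
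\end{theorem}
\begin{proof}
Let $F$ be the function field of a curve over an algebraically closed field of odd characteristic, and let $v$ be a nonconstant triple over $F$ of finite order. We claim that
\begin{itemize}
\item[(i)] at some place, $v$ reduces to a permutation of $(0:1:1)$;
\item[(ii)] at no place does $v^{-1}$ reduce to a permutation of $(0:1:1)$.
\end{itemize}
Put $r_j=1/v_j$. After enlarging $F$, we may assume that the $r_j$ and their differences are squares, and write $E_v$ as $Y^2=\prod(s+r_j)$, with $S=S_v$ at $s=0$. At a given place $\nu$, scale the $r_j$ so that the least valuation of their differences is $0$. After a translation of $s$, the equation then has good or multiplicative reduction.

If $r$ reduces to $(0:1:1)$, then the reduction is multiplicative and $S$ reduces to a smooth point of order $2$. So $2S$ is a nonzero torsion point in the kernel of reduction. By Tate's uniformization this kernel is a group of principal units, which in positive characteristic has no torsion. This proves (ii).

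Suppose that (i) fails. If $S$ reduces to a node, then, say, $r_1$ is a unit and $r_2,r_3$ have positive valuation. As $v$ does not reduce to $(0:1:1)$, we have $\nu(r_2-r_3)=\min(\nu(r_2),\nu(r_3))$. Hence
$$
s(2S)+r_2=\frac{\big(r_1(r_2-r_3)+r_2r_3\big)^2}{4r_1r_2r_3}
$$
has valuation at most $0$. So $2S$ has nonsingular reduction at every place. Moreover $E_v$ is not constant, since otherwise the torsion point $S$, and with it $v$, would be constant. Thus $2S$ has positive height by \cite[Theorem 8.6]{shioda}, a contradiction. This proves (i).

The triple $(1/u_j+s)_j$ over $\Kbar(s)$ reduces to $(1:1:1)$ at infinity, and its reduction has distinct entries at every other place. By (i) it has infinite order. This replaces the only use of the $2$-adic valuation in Lemma \ref{notcontained}, so that lemma and Proposition \ref{infinite} hold over $K$.

Finally, let $u$ be the triple of the given point. By \eqref{terms} and \eqref{At}, it is not algebraic over the prime field. If $o(u)$ is finite, then $u$ generates a field of transcendence degree $1$. Then (i) for $u$ and (ii) for $u^{-1}$ show that $o(u^{-1})$ is infinite. In either case Proposition \ref{infinite} applies.
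\end{proof}

\end{document}
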